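\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\Erw}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\title{Null recurrence and transience of contractive random difference equations: A short proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_n=M_nX_{n-1}+Q_n$, where the pairs $(M_n,Q_n)$ are independent and identically distributed, $M_n>0$, $Q_n\ge0$ and $M_1\cdots M_n\to0$ a.s. Alsmeyer, Buraczewski and Iksanov gave criteria for the null recurrence and the transience of this chain which compare $t\,\Prob(\log Q_1>t)$ with $-\Erw\log M_1$. We give a short, self-contained proof of these criteria in their full generality. The expected time spent by the chain in $[0,z]$ is the expected ruin time of a dual chain with initial capital $z$, and both criteria can be read off from the drift of the logarithm of that capital.
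\end{abstract}

\section{Introduction}\label{sec:intro}

Consider independent copies $(M_1,Q_1),(M_2,Q_2),\ldots$ of a random vector $(M,Q)$ with nonnegative, arbitrarily dependent components. Together with an independent initial value $X_0\ge0$, they generate a Markov chain through the random difference equation (RDE)
\begin{equation}\label{chain}
X_n\ =\ M_nX_{n-1}+Q_n,\quad n\ge1.
\end{equation}
The notation $X_n^x$ indicates that $X_0=x$. With $\Pi_0:=1$ and $\Pi_n:=M_1\cdots M_n$, our standing assumption is
\begin{equation}\label{standing}
M>0\ \text{ a.s.}\quad\text{and}\quad\lim_{n\to\infty}\Pi_n=0\ \text{ a.s.}
\end{equation}
We have $X_n=X_n^0+\Pi_nX_0$, and reversing the order of the first $n$ pairs shows that $X_n^0$ is distributed as the \emph{backward iteration}
$$ \wh X_n\ :=\ \sum_{k=1}^n\Pi_{k-1}Q_k . $$

Write $\log_\pm x:=(\pm\log x)\vee0$. Goldie and Maller \cite{GM} found that the existence of a stationary law is decided by the finiteness of
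$$ I_Q\ :=\ \int_{(1,\infty)}J_-(y)\ \Prob(\log Q\in{\rm d}y),\quad\text{where}\quad J_-(y):=\frac{y}{\Erw(y\wedge\log_-M)}. $$
In the \emph{divergent contractive case} $I_Q=\infty$, there is no such law, and it remains to tell null recurrence from transience. Suppose for the moment that $s=\lim_{t\to\infty}t\,\Prob(\log Q>t)$ and $\Erw\log M$ exist. Then the chain is null recurrent for $s<-\Erw\log M$ and transient for $s>-\Erw\log M$. Kellerer \cite{Kel92} proved this for constant $M$, see also Zeevi and Glynn \cite{ZG}. The general result, restated as Theorems \ref{main1} and \ref{main2} below, is due to Alsmeyer, Buraczewski and Iksanov \cite{ABI}. Zerner \cite{Zer} obtained a necessary and sufficient series criterion, even in higher dimensions, but in dimension one it needs $M$ to be bounded away from $0$ and $\infty$.

The arguments in \cite{ABI,Kel92,Zer} reduce the problem to a series of products of the type $\sum_n\prod_{k\le n}\Prob(\log Q\le t+ck)$, and for random $M$ the work lies in replacing $-\log\Pi_k$ by a linear function $ck$. The proof given here makes no such replacement and estimates none of the probabilities $\Prob(X_n^0\le z)$. Their \emph{sum} is the expected time at which the chain
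$$ Z_0=z,\qquad Z_n=(Z_{n-1}-Q_n)/M_n $$
becomes negative. For large $z$, one step of this chain typically adds about $-\log M$ to $\log z$, whereas with probability $\Prob(Q>z)\approx s/\log z$ all of $\log z$ is lost. The mean change is thus close to $-\Erw\log M-s$, and its sign determines whether the expected time is finite.

The tools are classical. The passage from $(X_n)$ to $(Z_n)$ is the duality of Siegmund \cite{Sie} and Asmussen and Sigman \cite{AS}. It was applied to exceedance times of perpetuities in \cite{BCDZ}, and the recursion for $-Z_n$ serves in \cite{AI} to prove local contractivity. Deciding the integrability of a hitting time by a drift condition goes back to Foster \cite{Fos} and Tweedie \cite{Twe}. Drift estimates for the chain $(X_n)$ itself, with constant $M$, appear in the study of return times by Denisov et al.\ \cite{DHKW}. What we have not found in the literature is the use of a drift condition for the \emph{dual} chain to classify $(X_n)$.

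Section \ref{sec:background} recalls the definitions and proves the few known facts that we need. The theorems are formulated in Section \ref{sec:results}. The drift is computed in Section \ref{sec:drift}, and Section \ref{sec:proofs} draws the conclusions. Beyond the standard convergence theorems, the proofs rely only on the Borel--Cantelli lemma, Kolmogorov's zero-one law and Wald's identity.

\section{Theoretical background}\label{sec:background}

We use the terminology of \cite{ABI,PW}. \emph{Transience} means that $X_n^x\to\infty$ a.s.\ for all $x$. \emph{Recurrence} means that, for some closed $L\ne\emptyset$, the chain started anywhere in $L$ a.s.\ visits each open set meeting $L$ infinitely often (i.o.). A recurrent chain has an invariant Radon measure, unique up to a factor and with support $L$ \cite[Section 2]{PW}. \emph{Null recurrence} means that this measure is infinite, in other words, that the chain is recurrent and has no stationary law.

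The first lemma is a special case of \cite[Lemmata 2.2 and 2.5]{PW}, whose argument we repeat.

\begin{Lemma}\label{lem:01}
The chain is recurrent if, and only if, $\liminf_{n\to\infty}X_n^0<\infty$ a.s.
\end{Lemma}

\begin{proof}
Changing the starting point or finitely many of the $(M_k,Q_k)$ changes $X_n$, for large $n$, by a fixed multiple of $\Pi_n\to0$. The closed set of accumulation points of $(X_n)$ in $\R$ is therefore unaffected. By the zero-one law, it meets each open interval with rational endpoints with probability $0$ or $1$, so it a.s.\ equals a deterministic set $L$. Both conditions of the lemma say that $L\ne\emptyset$.
\end{proof}

Next comes the usual last-exit argument, in a form that will be used three times. Let $\cF_n$ be generated by $(M_k,Q_k)_{k\le n}$, and let $\theta$ be the shift which turns $(M_k,Q_k)_{k\ge1}$ into $(M_{k+1},Q_{k+1})_{k\ge1}$.

\begin{Lemma}\label{lem:exit}
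Let $A_n\in\cF_n$ satisfy $A_{m+n}\subset\theta^{-m}A_n$ for all $m,n\ge1$. If $\sum_{n\ge1}\Prob(A_n)=\infty$, then $\Prob(A_n\text{ i.o.})=1$.
\end{Lemma}

\begin{proof}
Fix $k\ge1$ and put $B:=\bigcap_{n\ge k}A_n^c$. On $A_m\cap\theta^{-m}B$, the event $A_m$ occurs, but no $A_n$ with $n\ge m+k$ does. Hence at most $k$ of these intersections can occur simultaneously. By independence, $\Prob(B)\sum_{m\ge1}\Prob(A_m)\le k$, and so $\Prob(B)=0$.
\end{proof}

Define
$$ U(z)\ :=\ \sum_{n\ge0}\Prob(X_n^0\le z)\quad(z\ge0)\qquad\text{and}\qquad R_n\ :=\ \sum_{k=1}^n\log_-M_k\quad(n\ge0). $$
For parts (a) and (b) of the following result compare \cite[Section 2]{Kel06} and \cite[Section 2]{ABI}. Part (c) belongs to the theorem of Goldie and Maller \cite{GM} and is needed only to pass from recurrence to null recurrence.

\begin{Prop}\label{prop:U}
\mbox{}
\begin{itemize}
\item[(a)] If $U(z)<\infty$ for all $z\ge0$, the chain is transient.
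\item[(b)] If $U(z)=\infty$ for some $z\ge0$, the chain is recurrent.
\item[(c)] If $I_Q=\infty$, the chain has no stationary law.
\end{itemize}
\end{Prop}

\begin{proof}
(a) This is the Borel--Cantelli lemma.

(b) Since $X_{m+n}^0\ge X_n^0\circ\theta^m$, Lemma \ref{lem:exit} applies to $A_n=\{X_n^0\le z\}$. Now use Lemma \ref{lem:01}.

(c) For $y>0$, the time $\tau:=\inf\{n:R_n\ge y\}$ is a.s.\ finite, and $y\le\sum_{k=1}^{\tau}(y\wedge\log_-M_k)$. Wald's identity gives $J_-(y)\le\Erw\tau=\sum_{n\ge1}\Prob(R_{n-1}<y)$. The events $A_n=\{\log Q_n>R_{n-1}\}$ thus satisfy $\sum_n\Prob(A_n)\ge I_Q=\infty$, and by Lemma \ref{lem:exit} infinitely many of them occur a.s. As $\Pi_{n-1}Q_n>1$ on $A_n$, we get $\wh X_n\to\infty$ a.s. Hence $X_n\to\infty$ in probability for every initial law.
\end{proof}

\section{Results}\label{sec:results}

Put
$$ s_*\ :=\ \liminf_{t\to\infty}t\,\Prob(\log Q>t),\qquad s^*\ :=\ \limsup_{t\to\infty}t\,\Prob(\log Q>t), $$
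both in $[0,\infty]$. Further let $\fm^\pm:=\Erw\log_\pm M$ and, unless both are infinite, $\fm:=\fm^+-\fm^-$.

\begin{Theorem}\label{main1}
Assume \eqref{standing} and $\fm\in[-\infty,0)$.
\begin{itemize}
\item[(a)] If $s^*<-\fm$, then $(X_n)_{n\ge0}$ is recurrent, and null recurrent if also $I_Q=\infty$.
\item[(b)] If $s_*>-\fm$, then $(X_n)_{n\ge0}$ is transient.
\end{itemize}
\end{Theorem}

The second theorem covers the case when $\fm$ is undefined.

\begin{Theorem}\label{main2}
Assume \eqref{standing}, $\fm^+=\fm^-=\infty$ and $s^*<\infty$. Then $(X_n)_{n\ge0}$ is recurrent, and null recurrent if also $I_Q=\infty$.
\end{Theorem}

\begin{Rem}
These are the two theorems of \cite[Section 3]{ABI}. They are stated there under \eqref{standing}, $I_Q=\infty$ and two nondegeneracy conditions, which we do not use. The proof in \cite{ABI} draws on Kellerer's theorem, two comparison lemmata, a bounding lemma at ladder epochs, three tail lemmata for stopped sums, Raabe's test, the elementary renewal theorem and Kesten's trichotomy. Here Lemma \ref{lem:drift} takes their place, supplemented for Theorem \ref{main2} by a union bound.
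\end{Rem}

\begin{Rem}
In the transient case the proof is quantitative: inequality \eqref{Ubound} below gives $\limsup_{z\to\infty}U(z)/\log z\le1/(s_*+\fm)$.
\end{Rem}

\section{The dual chain: A drift lemma}\label{sec:drift}

Given $z\ge0$, let
$$ Z_n\ :=\ \frac{z-\wh X_n}{\Pi_n}\qquad\text{and}\qquad N\ :=\ \inf\{n\ge0:Z_n<0\}. $$
Then $Z_0=z$ and $Z_n=(Z_{n-1}-Q_n)/M_n$, so $(Z_n)_{n\ge0}$ is a Markov chain. Since $\wh X_n$ is nondecreasing in $n$, we have $\{N>n\}=\{\wh X_n\le z\}$ and therefore
\begin{equation}\label{duality}
U(z)\ =\ \Erw N.
\end{equation}

For the rest of this section, let $\log M$ be integrable. For $x\in\R$, put
$$ V(x):=\log(x\vee1),\qquad\Delta(x):=V\Big(\frac{x-Q}{M}\Big)-V(x),\qquad D(x):=\Erw\Delta(x). $$
As $V$ is nonnegative and nondecreasing and $V(x/M)\le V(x)+\log_-M$,
\begin{equation}\label{bounds}
-V(x)\ \le\ \Delta(x)\ \le\ \log_-M .
\end{equation}
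In particular, $0\le V(Z_n)\le V(z)+R_n$, so $V(Z_n)$ is integrable. Its increment from time $k$ to $k+1$ has conditional mean $D(Z_k)$ given $\cF_k$. Hence, for every stopping time $T$ and every $n$,
\begin{equation}\label{dynkin}
\Erw V(Z_{T\wedge n})\ =\ V(z)+\Erw\sum_{0\le k<T\wedge n}D(Z_k).
\end{equation}

\begin{Lemma}\label{lem:drift}
If $\log M$ is integrable, then
$$ -\fm-s^*\ \le\ \liminf_{x\to\infty}D(x)\ \le\ \limsup_{x\to\infty}D(x)\ \le\ -\fm-s_*. $$
\end{Lemma}

\begin{proof}
Let $x\ge1$. We have $\Delta(x)\ge-\log x$, with equality if $Q>x$. Thus
\begin{align*}
D(x)\ &=\ \Erw\big[\Delta(x)\ind_{\{Q\le x\}}\big]-\Prob(Q>x)\log x,\\
D(x)\ &\ge\ \Erw\big[\Delta(x)\ind_{\{Q\le x/2\}}\big]-\Prob(Q>x/2)\log x.
\end{align*}
Both integrands tend to $-\log M$ a.s.\ as $x\to\infty$. The first is at most $\log_-M$, and the second is at least $-\log_+(2M)$. Since $\liminf_{x\to\infty}\Prob(Q>x)\log x=s_*$ and $\limsup_{x\to\infty}\Prob(Q>x/2)\log x=s^*$, Fatou's lemma yields the upper bound from the first line and the lower bound from the second.
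\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}\label{sec:proofs}

By Proposition \ref{prop:U}(c), only recurrence and transience remain to be shown.

\begin{proof}[Proof of Theorem \ref{main1}]
(a) \emph{Recurrence.} By Proposition \ref{prop:U}(b), we need one $z$ with $U(z)=\infty$. We may take $\log M$ integrable. Indeed, if $\fm=-\infty$, replace each $M_n$ by $M_n\vee\delta$, where $\delta>0$ is so small that $\Erw\log(M\vee\delta)<-s^*$. This can only increase $X_n^0$ and thus only decrease $U$.

By Lemma \ref{lem:drift}, there is $b\ge1$ such that $D\ge0$ on $(b,\infty)$. Take $z>b$ and put $T:=\inf\{n:Z_n\le b\}$, so that $T\le N$. Suppose that $U(z)=\Erw N$ is finite. Then the variables $V(Z_{T\wedge n})$ are dominated by $V(z)+R_N$, which is integrable because $\Erw R_N=\fm^-\,\Erw N$ by Wald's identity. So \eqref{dynkin} leads to the contradiction
$$ \log z\ \le\ \lim_{n\to\infty}\Erw V(Z_{T\wedge n})\ =\ \Erw V(Z_T)\ \le\ \log b. $$

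(b) \emph{Transience.} The hypothesis $s_*>-\fm>0$ implies that $\log M$ is integrable and that $h(x):=\Prob(Q>x)$ is positive for all $x$. Fix $\eps\in(0,s_*+\fm)$. By Lemma \ref{lem:drift}, there is $b$ such that $D\le-\eps$ on $(b,\infty)$, while $D\le\fm^-$ everywhere by \eqref{bounds}. With $C:=(\fm^-+\eps)/h(b)$, it follows that
$$ D(x)\ \le\ -\eps+C\,h(x)\quad\text{for all }x. $$
Now $h(x)$ is the probability of ruin in one step from $x\ge0$. Hence, for any $z\ge0$,
$$ \Erw\sum_{0\le k<N}h(Z_k)\ =\ \sum_{k\ge0}\Prob(N=k+1)\ \le\ 1, $$
and \eqref{dynkin} with $T=N$ gives $0\le V(z)-\eps\,\Erw(N\wedge n)+C$. Letting $n\to\infty$ and using \eqref{duality}, we obtain
\begin{equation}\label{Ubound}
U(z)\ \le\ \frac{V(z)+C}{\eps}\ <\ \infty .
\end{equation}
Proposition \ref{prop:U}(a) finishes the proof.
\end{proof}

As in \cite{ABI}, the second theorem follows by applying the first to a subsequence. We use the ordinary ladder chain of \cite{BBE,AI}, for which a crude tail bound suffices.

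\begin{proof}[Proof of Theorem \ref{main2}]
Let $\sigma_0:=0$, $\sigma_n:=\inf\{k>\sigma_{n-1}:\Pi_k<\Pi_{\sigma_{n-1}}\}$ and $\sigma:=\sigma_1$. It is classical that $\Erw\sigma<\infty$. Indeed, the events $A_n=\{\Pi_n=\max_{0\le k\le n}\Pi_k\}$ a.s.\ occur only finitely often, so $\sum_n\Prob(A_n)<\infty$ by Lemma \ref{lem:exit}, and $\Prob(A_n)=\Prob(\sigma>n)$ by time reversal.

The sequence $(X_{\sigma_n}^0)_{n\ge0}$ solves an RDE driven by independent copies of
$$ (M^*,Q^*)\ :=\ \Big(\Pi_\sigma,\ \sum_{k=1}^\sigma\frac{\Pi_\sigma}{\Pi_k}\,Q_k\Big), $$
and this RDE again satisfies \eqref{standing}. Since $M^*<1$, and $M^*=M_1$ on $\{M_1<1\}$, we have $\Erw\log M^*\le-\fm^-=-\infty$. Moreover, $Q^*\le\sigma\max_{1\le k\le\sigma}Q_k$, and $\{\sigma\ge k\}$ is independent of $Q_k$. Therefore
$$ \Prob(\log Q^*>2t)\ \le\ \Prob(\sigma>e^t)+\sum_{k\ge1}\Prob(\sigma\ge k,\,\log Q_k>t)\ \le\ \big(e^{-t}+\Prob(\log Q>t)\big)\,\Erw\sigma, $$
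which gives $\limsup_{t\to\infty}t\,\Prob(\log Q^*>t)\le2s^*\,\Erw\sigma<\infty$. By Theorem \ref{main1}(a), the chain $(X_{\sigma_n}^0)_{n\ge0}$ is recurrent. By Lemma \ref{lem:01}, so is $(X_n)_{n\ge0}$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ABI} G.~Alsmeyer, D.~Buraczewski and A.~Iksanov. Null recurrence and transience of random difference equations in the contractive case. \emph{J. Appl. Probab.} \textbf{54} (2017), 1089--1110. arXiv:1612.02148.

\bibitem{AI} G.~Alsmeyer and A.~Iksanov. Recurrence and transience of random difference equations in the critical case. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{59} (2023), 606--620.

\bibitem{AS} S.~Asmussen and K.~Sigman. Monotone stochastic recursions and their duals. \emph{Probab. Engrg. Inform. Sci.} \textbf{10} (1996), 1--20.

\bibitem{BBE} M.~Babillot, P.~Bougerol and L.~Elie. The random difference equation $X_n=A_nX_{n-1}+B_n$ in the critical case. \emph{Ann. Probab.} \textbf{25} (1997), 478--493.

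\bibitem{BCDZ} D.~Buraczewski, J.~F.~Collamore, E.~Damek and J.~Zienkiewicz. Large deviation estimates for exceedance times of perpetuity sequences and their dual processes. \emph{Ann. Probab.} \textbf{44} (2016), 3688--3739.

\bibitem{DHKW} D.~Denisov, G.~Hinrichs, M.~Kolb and V.~Wachtel. Persistence of autoregressive sequences with logarithmic tails. arXiv:2203.14772 (2022).

\bibitem{Fos} F.~G.~Foster. On the stochastic matrices associated with certain queuing processes. \emph{Ann. Math. Statist.} \textbf{24} (1953), 355--360.

\bibitem{GM} C.~M.~Goldie and R.~A.~Maller. Stability of perpetuities. \emph{Ann. Probab.} \textbf{28} (2000), 1195--1218.

\bibitem{Kel92} H.~G.~Kellerer. Ergodic behaviour of affine recursions I: Criteria for recurrence and transience. Technical report, Universit\"at M\"unchen, 1992.

\bibitem{Kel06} H.~G.~Kellerer. Random dynamical systems on ordered topological spaces. \emph{Stoch. Dyn.} \textbf{6} (2006), 255--300.

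\bibitem{PW} M.~Peign\'e and W.~Woess. Stochastic dynamical systems with weak contractivity properties I. Strong and local contractivity (with a chapter featuring results of M.~Benda). \emph{Colloq. Math.} \textbf{125} (2011), 31--54. See also arXiv:1005.2265.

\bibitem{Sie} D.~Siegmund. The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes. \emph{Ann. Probab.} \textbf{4} (1976), 914--924.

\bibitem{Twe} R.~L.~Tweedie. Criteria for classifying general Markov chains. \emph{Adv. Appl. Probab.} \textbf{8} (1976), 737--771.

\bibitem{ZG} A.~Zeevi and P.~W.~Glynn. Recurrence properties of autoregressive processes with super-heavy-tailed innovations. \emph{J. Appl. Probab.} \textbf{41} (2004), 639--653.

\bibitem{Zer} M.~P.~W.~Zerner. Recurrence and transience of contractive autoregressive processes and related Markov chains. \emph{Electron. J. Probab.} \textbf{23} (2018), no.~27, 1--24.

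\end{thebibliography}

\end{document}
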